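\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{tikz}

\newcommand{\vone}{\vspace{.1in}}
\newcommand{\vstar}{{\nu^*}}
\newcommand{\weight}{{\bf w}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\eps}{\varepsilon}

\title{Offline Fully Dynamic Betweenness Centrality\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the exact betweenness centrality (BC) scores of all vertices in a
directed graph with positive real edge weights, under updates that arbitrarily
change the edges at one vertex. The cost of the known dynamic algorithms grows
with $\vstar$, the largest number of edges on shortest paths through one vertex,
and in the worst case it is no better than the $O(n^3)$ cost of recomputation.
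We give a deterministic offline algorithm that reports all BC scores after every
update in amortized time $O(n^{2.187})$, on all graphs and for any number of
shortest paths. It needs to see $n^{0.864}$ updates ahead; equivalently, it can
read the updates online and report with that delay. The exponent never exceeds the
matrix multiplication exponent $\omega$, so the bound is $n^{2+o(1)}$ if
$\omega=2$. We also show that an exponent below $2.125$, even for offline
deletions in unweighted graphs, would improve the fastest known algorithm for
4-clique detection. Our method replaces the removed vertices of a graph by traffic
between the remaining ones. For each source this is a low-rank linear correction,
and many versions of the graph share it. Finally, we prove unconditionally that
counting shortest paths without subtraction, which we do in $O(n^2\log n)$
operations per update, takes $\Omega(n^3/\log n)$ operations online.
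\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph on $n$ vertices and $m$ edges, in which each
edge $e$ has a real weight $\weight(e)>0$. Write $\sigma(s,t)$ for the number of
shortest paths from $s$ to $t$, and $\sigma(s,t\mid u)$ for the number of these
that contain $u$. The {\it betweenness centrality} of $u$~\cite{Freeman77} is
\[
BC(u)=\sum_{s\neq u,\ t\neq u}\frac{\sigma(s,t\mid u)}{\sigma(s,t)},
\]
where pairs with no path are omitted. We want all $n$ scores after every step of
a sequence of updates. An {\it update at $v$} replaces the edges incident to $v$,
and their weights, in any way. This covers edge insertions, edge deletions and
weight changes. It also covers vertex insertions and deletions, since an absent
vertex can be kept as an isolated one.

For distances alone, Demetrescu and Italiano~\cite{DI04} and
Thorup~\cite{Thorup04} achieve $\tilde O(n^2)$ amortized time per update on every
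graph. Kintali~\cite{Kintali08} asked whether BC can likewise be maintained in
quadratic time (and space). The obstacle is ties: a distance algorithm may break
them, while BC depends on all of them. Let $\vstar$ be the largest number of edges
that lie on shortest paths through one vertex. Nasre, Pontecorvi and Ramachandran
handle incremental updates in $O(n\vstar)$ time~\cite{NPR14a}, and decremental
updates in $O(\vstar^2\log n)$ amortized time~\cite{NPR14b}. Pontecorvi and
Ramachandran~\cite{PR14,PR15} obtain $O(\vstar^2\log^2 n)$ for fully dynamic
updates. The last two bounds are near-quadratic when $\vstar=O(n)$. But $\vstar$
can be $\Theta(n^2)$, and then none of the three improves on rerunning Brandes'
$O(mn+n^2\log n)$ algorithm~\cite{Brandes01}. Static shortest paths have recently
been computed in truly subcubic time~\cite{AVW26}, with exponents that are still
very close to $3$.

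We remove the dependence on $\vstar$, and come within a factor $n^{0.187}$ of
quadratic time, when the updates are available in batches.

\vone
\noindent
{\bf The Offline Setting.}
A {\it batch} is a sequence $G_1,\ldots,G_K$ of graphs on $V$ in which $G_\tau$
arises from $G_{\tau-1}$ by one update. The task is to output the scores of every
vertex in {\em every} $G_\tau$. A long update sequence can be cut into batches. So
an algorithm for batches is a dynamic algorithm with lookahead $K$ in the sense
of~\cite{KMW98,SM10}, and it is also an online algorithm that reports with a delay
of $K$ updates. This is the situation when one analyzes the recorded history of a
network. We know of no earlier bound for BC in this setting beyond those above.

\vone
\noindent
{\bf Matrix Multiplication.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an
$n^b\times n^c$ matrix in characteristic zero. It is symmetric in its arguments,
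and $\omega=\omega(1,1,1)$. For numerical values only, we use the following
extension of the bound $\omega\le 9/4$~\cite{OpenAI26}, due to
Uzna\'nski~\cite{Uz26} (see also~\cite[Theorem~1.2]{ABZ26}). For
$a\ge b\ge c>0$,
\begin{equation}\label{eq:rect}
\omega(a,b,c)\le
\begin{cases}
a+b & \mbox{if } c(a+b)\le ab,\\
(ab+bc+ca)^2/(4abc) & \mbox{otherwise.}
\end{cases}
\end{equation}

\noindent
{\bf Our Results.}
As in~\cite{Brandes01,NPR14b}, we charge unit time for adding and comparing
weights, and for arithmetic on path counts and scores. All our algorithms are
deterministic, and $\eps>0$ denotes an arbitrarily small constant.

\begin{theorem}\label{th:main}
Fix $0<\kappa\le1$. For any batch of at most $n^\kappa$ graphs, the exact BC
scores of all vertices in all graphs of the batch can be computed in total time
\[
O\big(n^{\omega(\kappa,2,1)+\eps}+n^{1+\omega(\kappa,1,\kappa)+\eps}\big).
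\]
\end{theorem}

\begin{corollary}\label{cor:main}
On every positively weighted directed graph, and for every sequence of updates
that is at least as long as the lookahead, all BC scores can be maintained exactly
in amortized time
\begin{enumerate}
\item $O(n^{2.187})$ per update with lookahead $n^{0.864}$;
\item $O(n^{\omega+\eps})$ per update with lookahead $n$;
\item $O(n^{3+\eps}/K)$ per update with any lookahead $K\le n^{2/3}$.
\end{enumerate}
\end{corollary}

The betweenness of an edge is defined like that of a vertex, by summing over all
pairs $s,t$ the fraction of shortest paths that use it.

\begin{theorem}\label{th:edge}
With lookahead $n$, the exact betweenness of all edges can be maintained in
amortized time $O(n^{\omega+\eps})$ per update, over any sequence of at least $n$
updates.
\end{theorem}

Path counts can be exponentially large, but the running times do not depend on
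treating long numbers at unit cost.

\begin{theorem}\label{th:ram}
For every constant $c>0$, the time bounds above also hold when counts and scores
are stored in $O(\log n)$-bit words, if each score is to be reported with
additive error at most $n^{-c}$.
\end{theorem}

We complement the algorithm with two lower bounds. The first applies to the
offline problem itself.

\begin{theorem}\label{th:clique}
Suppose that, given an unweighted dag on $N$ vertices and a sequence of $N/4$
vertex deletions, the BC scores of all versions can be computed with additive
error less than $1/N^2$ in total time $T(N)$. Then a 4-clique in an $n$-vertex
graph can be detected in time $O(T(4n)+n^2)$.
\end{theorem}

The second concerns the path counts. Our algorithm computes them with additions
and multiplications only, using $O(n^2\log n)$ operations per update with
lookahead $n$. This cannot be done online. The model is defined in
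Section~\ref{sec:monotone}.

\begin{theorem}\label{th:monotone}
Any online subtraction-free algorithm with polynomial preprocessing that maintains
all shortest path counts needs $\Omega(n^3/\log n)$ amortized operations per
vertex deletion. This holds in unweighted dags, and for the expected cost of a
randomized algorithm against an oblivious adversary.
\end{theorem}

\noindent
{\bf Discussion of the Parameters.}
The bounds in Corollary~\ref{cor:main} do not depend on $\vstar$, on the weights,
or on the number of edges on a shortest path. The first is polynomially smaller
than the cost of Brandes' algorithm whenever $m\ge n^{1.19}$, and it is smaller
than the best known cost of a single $n\times n$ matrix product. The third says
that $n^{2/3}$ consecutive versions of a dense graph cost essentially as much as
one run of Brandes' algorithm.

The fastest known algorithm for 4-clique has exponent
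$\omega(1,2,1)$~\cite{EG04}, for which (\ref{eq:rect}) gives $3.125$. By
Theorem~\ref{th:clique}, an amortized exponent below $\omega(1,2,1)-1$ for BC
would improve on it. With the current bounds, the gap left between the two
results is from $2.125$ to $2.187$. If $\omega=2$, then both exponents are $2$, and
Theorem~\ref{th:edge} matches the size of its output. Combinatorial algorithms for
4-clique are conjectured to need $n^{4-o(1)}$ time (see~\cite{JX22}). Under that
conjecture no combinatorial algorithm for dynamic BC is truly subcubic on all
graphs.

\begin{figure}[ht]
\centering
\begin{minipage}{0.45\linewidth}
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum width=5pt}]
\node (s)[label=above:$s$] at (0,0) {};
\node (a)[label=above:$a$] at (1.2,0) {};
\node (x)[label=above:$x$,fill=black] at (2.4,0.5) {};
\node (c)[label=below:$c$] at (2.4,-0.5) {};
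\node (b)[label=above:$b$] at (3.6,0) {};
\node (t)[label=above:$t$] at (4.8,0) {};
\draw[->] (s)--(a); \draw[->] (a)--(x); \draw[->] (a)--(c);
\draw[->] (x)--(b); \draw[->] (c)--(b); \draw[->] (b)--(t);
\end{tikzpicture}
\end{minipage}
\begin{minipage}{0.45\linewidth}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Pair & Traffic in $H$ & Traffic in $H-x$\\
\hline\hline
$(s,t)$ & $1$ & $1/2$\\
$(s,a)$ & $0$ & $1/2$\\
$(b,t)$ & $0$ & $1/2$\\
\hline
\end{tabular}
\end{minipage}
\caption{A graph $H$ with unit weights, and the transfer of traffic when $x$ is removed}
\label{fig:example}
\end{figure}

\noindent
{\bf The Method.}
Think of each pair as sending traffic that is split evenly among its shortest
paths, so that BC measures the load on a vertex. In Fig.~\ref{fig:example}, one
unit travels from $s$ to $t$, half of it through $x$. If we remove $x$, that half
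breaks into a piece from $s$ to $a$ and a piece from $b$ to $t$. When we treat the
pieces as traffic in their own right, every remaining vertex keeps its load.

The same can be done for any set of removed vertices and any traffic. Now, $\ell$
consecutive versions of the graph agree outside fewer than $\ell$ vertices. After
removing these vertices we have $\ell$ traffic matrices on a {\em single} graph,
and from then on the same linear maps act on all $\ell$ of them. The weights and
ties only determine the coefficients of these maps. We can afford to list the
coefficients one by one, because each of them serves $\ell$ versions. Applying the
maps is then ordinary matrix multiplication.

Several ingredients are known. Divide and conquer over time is standard for
offline problems~\cite{Eppstein94,PengR23}. Together with the quadratic vertex
insertion step of~\cite{Thorup05}, it gives $\tilde O(n^2)$ time per update for
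distances~\cite{BFNP24}, and our first procedure simply adds counts to this.
Lookahead has been combined with fast matrix multiplication for transitive
closure~\cite{KMW98,SM10}. Betweenness with a traffic matrix appears
in~\cite{DEP10}, and our backward pass can be viewed as reverse-mode
differentiation~\cite{BS83}, as can the accumulation in~\cite{Brandes01}. The new
steps are the low-rank form of the transfer (Lemma~\ref{lem:transfer}) and its
evaluation for all versions at once (Lemma~\ref{lem:pull-time}).

\vone
\noindent
{\bf Roadmap.}
Section~\ref{sec:traffic} defines traffic and proves the transfer lemma.
Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:lower} the lower
bounds. The error analysis for Theorem~\ref{th:ram} is in the Appendix.

\section{A System of Traffic Matrices}\label{sec:traffic}

Fix a graph $H$ with positive weights, with distances $d$ and counts $\sigma$. We
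set $\sigma(s,s)=1$, and $d(s,t)=\infty$ and $\sigma(s,t)=0$ if $t$ is not
reachable from $s$. We call $d$ and $\sigma$ the {\it tables} of $H$.

\vone
\noindent
{\bf Random Shortest Paths.}
If $d(s,t)<\infty$, let $P_{st}$ be a uniformly random shortest path from $s$ to
$t$. Since weights are positive, every shortest walk is a simple path. Hence, if
$d(s,u)+d(u,t)=d(s,t)$, the shortest $s$--$t$ paths through $u$ are exactly the
concatenations of a shortest $s$--$u$ path with a shortest $u$--$t$ path. This
gives the {\it splitting property}: given that $u$ lies on $P_{st}$, the parts
before and after $u$ are independent, and are distributed as $P_{su}$ and
$P_{ut}$.

We use three kinds of coefficients. Each is $0$ when its condition fails.
\begin{align*}
p(s,u,t)&=\sigma(s,u)\,\sigma(u,t)/\sigma(s,t)
 &&\mbox{if } d(s,u)+d(u,t)=d(s,t)<\infty,\\
\last(s,b,x)&=\sigma(s,b)/\sigma(s,x)
 &&\mbox{if $(b,x)$ is an edge and } d(s,b)+\weight(b,x)=d(s,x)<\infty,\\
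\first(x,a,t)&=\sigma(a,t)/\sigma(x,t)
 &&\mbox{if $(x,a)$ is an edge and } \weight(x,a)+d(a,t)=d(x,t)<\infty.
\end{align*}
These are the probabilities that $u$ lies on $P_{st}$ (possibly as an endpoint),
that $(b,x)$ is the last edge of $P_{sx}$, and that $(x,a)$ is the first edge of
$P_{xt}$. Each takes $O(1)$ time to compute from the tables. By the splitting
property,
\begin{equation}\label{eq:edgeprob}
\Pr[(b,x)\in P_{st}]=p(s,x,t)\,\last(s,b,x),\qquad
\Pr[(x,a)\in P_{st}]=p(s,x,t)\,\first(x,a,t).
\end{equation}

\noindent
{\bf Traffic and Load.}
A {\it traffic matrix} on $H$ is any real matrix $D$ indexed by ordered pairs of
vertices, including the pairs $(s,s)$. The {\it load} of a vertex or edge $z$ is
\[
\load_H(D,z)=\sum_{s,t\,:\,d(s,t)<\infty}D[s,t]\cdot\Pr[z\in P_{st}].
\]
Let $\mathbf 1$ be the all-ones matrix. The betweenness of an edge $e$ is
$\load_H(\mathbf 1,e)$, and for a vertex $u$,
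\begin{equation}\label{eq:bc}
BC(u)=\load_H(\mathbf 1,u)-\big|\{(s,t): d(s,t)<\infty,\ u\in\{s,t\}\}\big|.
\end{equation}

\noindent
{\bf Transfer.}
Partition the vertices of $H$ into $Z$ and $Y$, and let $H^-=H-Z$ have tables
$d^-$ and $\sigma^-$. For $a,b\in Y$ put
\[
\mu(a,b)=\sigma^-(a,b)/\sigma(a,b)\quad\mbox{if } d^-(a,b)=d(a,b)<\infty,
\qquad\mbox{and } \mu(a,b)=0\mbox{ otherwise.}
\]
Thus $\mu(a,b)$ is the fraction of shortest $a$--$b$ paths of $H$ that avoid $Z$.
When it is positive, these paths are exactly the shortest $a$--$b$ paths of $H^-$.

The {\it transfer} of a traffic matrix $D$ from $H$ to $H^-$ is the matrix
$\mathcal T(D)$ defined below. Here $s$ and $t$ range over the vertices of $H$,
$x$ ranges over $Z$, and $a$ and $b$ range over $Y$. The coefficients $p$, $\last$
and $\first$ are those of $H$.
\begin{align}
F[s,x]&=\textstyle\sum_{t}D[s,t]\;p(s,x,t),\label{eq:F}\\
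D'[s,b]&=D[s,b]+\textstyle\sum_{x}F[s,x]\;\last(s,b,x),\label{eq:D1}\\
F'[x,b]&=\textstyle\sum_{s}D'[s,b]\;p(s,x,b),\label{eq:F1}\\
D''[a,b]&=D'[a,b]+\textstyle\sum_{x}F'[x,b]\;\first(x,a,b),\label{eq:D2}\\
\mathcal T(D)[a,b]&=\mu(a,b)\;D''[a,b].\label{eq:T}
\end{align}
Equations (\ref{eq:F}) and (\ref{eq:D1}) add to each row of $D$ a correction of
rank at most $|Z|$. Equations (\ref{eq:F1}) and (\ref{eq:D2}) do the same to each
column.

\begin{lemma}\label{lem:transfer}
For every $x\in Z$ we have $\load_H(D,x)=\sum_s F[s,x]$. For every vertex or edge
$z$ of $H^-$ we have $\load_H(D,z)=\load_{H^-}(\mathcal T(D),z)$.
\end{lemma}

\begin{proof}
The first claim is the definition of load. Both sides of the second claim are
linear in $D$, so we may assume that $D$ has a single nonzero entry, $D[s,t]=1$.

Suppose that $d(s,t)=\infty$. Then $F=0$, so $D'$ vanishes outside $(s,t)$. Hence
$F'=0$, and $D''$ vanishes outside $(s,t)$. If $s,t\in Y$ then $\mu(s,t)=0$. So
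$\mathcal T(D)=0$, and both loads are $0$.

Now suppose that $d(s,t)<\infty$, and let $P=P_{st}$. A vertex of $Y$ on a path is
an {\it exit} if it is the last vertex or is followed by a vertex of $Z$. It is an
{\it entry} if it is the first vertex or is preceded by a vertex of $Z$. Only row
$s$ of $D'$ is nonzero, and by (\ref{eq:edgeprob}),
\[
D'[s,b]=[b=t]+\sum_{x\in Z}p(s,x,t)\,\last(s,b,x)=\Pr[\mbox{$b$ is an exit of $P$}].
\]
Given that $b$ lies on $P$, whether it is an exit depends only on the part of $P$
after $b$. So, given that $b$ is an exit, the part before $b$ is distributed as
$P_{sb}$. Whenever $D'[s,b]>0$, a second use of (\ref{eq:edgeprob}) gives
\[
D''[a,b]=D'[s,b]\cdot\Big([a=s]+\sum_{x\in Z}p(s,x,b)\,\first(x,a,b)\Big)
=D'[s,b]\cdot\Pr[\mbox{$a$ is an entry of $P_{sb}$}],
\]
and $D''[a,b]=0$ whenever $D'[s,b]=0$. Therefore $D''[a,b]$ is the probability of
the event that $a$ is an entry of $P$, $b$ is an exit of $P$, and $a$ does not
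come after $b$. Given that $a$ lies on $P_{sb}$, whether it is an entry depends
only on the part before $a$. So, given this event, the part of $P$ from $a$ to $b$
is distributed as $P_{ab}$.

Call a maximal subpath of $P$ with all its vertices in $Y$ a {\it run}. The runs
are exactly the subpaths that go from an entry to an exit and avoid $Z$. It
follows that $\mathcal T(D)[a,b]=\mu(a,b)D''[a,b]$ is the probability that $P$ has
a run from $a$ to $b$. Given that it has one, this run is a uniformly random
shortest $a$--$b$ path of $H^-$. Finally, a vertex or edge $z$ of $H^-$ lies on
$P$ if and only if it lies on a run, and it lies on at most one run. Summing over
the endpoints $a,b$ of that run gives
$\Pr[z\in P]=\load_{H^-}(\mathcal T(D),z)$.
\qed
\end{proof}

Note that the lemma makes no assumption on $Z$. A shortest path may enter and
leave $Z$ any number of times, and distances in $H^-$ may be larger than in $H$.

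\section{Offline Algorithm}\label{sec:alg}

Let $G_1,\ldots,G_K$ be the batch, where $G_\tau$ comes from $G_{\tau-1}$ by an
update at $v_\tau$. By repeating the last graph (an update that changes nothing),
we may take $K$ to be a power of two with $n^\kappa\le K<2n^\kappa$. We store the
weight matrices of all $K$ graphs, which takes $O(Kn^2)$ time.

\vone
\noindent
{\bf Data Structures.}
We use the complete binary tree whose nodes are the dyadic subintervals of
$\{1,\ldots,K\}$. {\it Level $\ell$} consists of the $K/\ell$ intervals of length
$\ell$. For a node $I$ let
\[
X_I=\{v_\tau:\tau\in I,\ \tau\neq\min I\},\qquad H_I=G_{\min I}-X_I.
\]
For a node $J$ with parent $I$ let $Z_J=X_I\setminus X_J$. We keep:
\begin{enumerate}
\item for every node $I$, the tables of $H_I$;
\item for every version $\tau$, one traffic matrix $D_\tau$.
\end{enumerate}

\begin{lemma}\label{lem:tree}
For every leaf we have $H_{\{\tau\}}=G_\tau$. If $J$ is a child of $I$, then
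$H_I=H_J-Z_J$ and $|Z_J|\le|J|$.
\end{lemma}

\begin{proof}
The first claim holds since $X_{\{\tau\}}$ is empty. The updates that lead from
$G_{\min I}$ to $G_{\min J}$ only change edges incident to $X_I$, so
$H_I=G_{\min J}-X_I$. Since $X_J\subseteq X_I$, this graph is $H_J-Z_J$. The set
$X_I$ is defined by $2|J|-1$ updates, and $|J|-1$ of them define $X_J$. Each
vertex of $Z_J$ comes from one of the other $|J|$.
\qed
\end{proof}

\noindent
{\bf The Offline Algorithm.}
The algorithm makes two passes over the tree. The procedure {\em expand} goes
from the root to the leaves and computes the tables. The procedure {\em pullback}
goes from the leaves to the root and transfers traffic. It records the load of a
vertex at the moment when that vertex is removed.

\subsection{The Expand Procedure}

This procedure only ever inserts vertices. Suppose that a graph $H$ has tables
$d,\sigma$, and that $H^+$ is $H$ with one new vertex $x$ and its edges. We set
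$d^+(x,x)=0$ and $\sigma^+(x,x)=1$, and compute the rest of the tables of $H^+$ as
follows.
\begin{itemize}
\item For $s$ in $H$, the distance $d^+(s,x)$ is the minimum of
$d(s,b)+\weight(b,x)$ over the edges $(b,x)$. The count $\sigma^+(s,x)$ is the sum
of $\sigma(s,b)$ over the edges that attain this minimum. The entries for $(x,t)$
are symmetric.
\item For $s,t$ in $H$, the distance $d^+(s,t)$ is the smaller of $d(s,t)$ and
$d^+(s,x)+d^+(x,t)$. The count $\sigma^+(s,t)$ includes the term $\sigma(s,t)$ if
the first value attains the minimum, and the term $\sigma^+(s,x)\sigma^+(x,t)$ if
the second does.
\end{itemize}
Where the minimum is $\infty$, the count is $0$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE starting from the empty graph, insert the vertices of $H_{\{1,\ldots,K\}}$ one at a time
\FOR{each node $J$ other than the root, in top-down order}
\STATE copy the tables of the parent of $J$
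\STATE insert the vertices of $Z_J$ one at a time, with their edges in $H_J$
\ENDFOR
\end{algorithmic}
\caption{expand}
\label{algo:expand}
\end{algorithm}

\subsubsection{Correctness and Complexity.}

\begin{lemma}\label{lem:expand}
Algorithm~\ref{algo:expand} computes the tables of every $H_I$ in
$O(n^3+Kn^2\log K)$ time. The only operations it applies to counts are additions
and multiplications.
\end{lemma}

\begin{proof}
A shortest path of $H^+$ contains $x$ at most once. It either lies in $H$, or
splits at $x$ into shortest paths that lie in $H$ apart from $x$ itself. So the
insertion rules are correct, and an insertion takes $O(n^2)$ time. By
Lemma~\ref{lem:tree}, inserting $Z_J$ into the graph of the parent yields $H_J$.
The root needs at most $n$ insertions, and every other level needs at most $K$
insertions and at most $K$ copies.
\qed
\end{proof}

\subsection{The Pullback Procedure}

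Let $J(\tau,\ell)$ be the node of level $\ell$ that contains $\tau$. In the
iteration for level $\ell$ of Algorithm~\ref{algo:pull}, the equations for version
$\tau$ are taken with $H=H_J$ and $Z=Z_J$, where $J=J(\tau,\ell)$. Both sets of
tables needed for this are available from expand.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE $D_\tau\leftarrow\mathbf 1$ for all $\tau$
\FOR{$\ell=1,2,4,\ldots,K/2$}
\FOR{each vertex $s$}
\STATE compute row $s$ of $F_\tau$ and of $D'_\tau$ by (\ref{eq:F}) and (\ref{eq:D1}), for all $\tau$ together \label{step:rows}
\ENDFOR
\STATE $L[\tau,x]\leftarrow\sum_s F_\tau[s,x]$ for all $\tau$ and all $x\in Z_{J(\tau,\ell)}$ \label{step:record}
\FOR{each vertex $b$}
\STATE compute column $b$ of $F'_\tau$ and of $D''_\tau$ by (\ref{eq:F1}) and (\ref{eq:D2}), for all $\tau$ together \label{step:cols}
\ENDFOR
\STATE $D_\tau\leftarrow\mathcal T(D_\tau)$ by (\ref{eq:T}), for all $\tau$ \label{step:mask}
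\ENDFOR
\STATE $L[\tau,u]\leftarrow\sum_{s,t}D_\tau[s,t]\,p(s,u,t)$ for all $\tau$ and all $u$ in the root graph, with $p$ taken in that graph \label{step:root}
\STATE obtain the BC scores of each $G_\tau$ from $L[\tau,\cdot]$ by (\ref{eq:bc}) \label{step:out}
\end{algorithmic}
\caption{pullback}
\label{algo:pull}
\end{algorithm}

\subsubsection{Correctness and Complexity.}

\begin{lemma}\label{lem:pull-corr}
Algorithm~\ref{algo:pull} outputs the BC scores of all vertices in all $G_\tau$.
\end{lemma}

\begin{proof}
We maintain the following invariant, also for $\ell=K$ after the loop ends.

\noindent
{\bf Loop Invariant:} When level $\ell$ is reached, $D_\tau$ is a traffic matrix
on $H_{J(\tau,\ell)}$, and every vertex or edge $z$ of this graph satisfies
$\load_{H_{J(\tau,\ell)}}(D_\tau,z)=\load_{G_\tau}(\mathbf 1,z)$.

For $\ell=1$ this holds since $H_{\{\tau\}}=G_\tau$. By Lemma~\ref{lem:tree}, an
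iteration transfers $D_\tau$ to the graph of the parent node, so
Lemma~\ref{lem:transfer} preserves the invariant. For a fixed $\tau$, every vertex
$u$ either belongs to exactly one set $Z_{J(\tau,\ell)}$ or belongs to the root
graph. In the first case Step~\ref{step:record}, and in the second case
Step~\ref{step:root}, sets $L[\tau,u]=\load_{G_\tau}(\mathbf 1,u)$.
Equation~(\ref{eq:bc}) then gives the scores.
\qed
\end{proof}

\begin{lemma}\label{lem:pull-time}
Algorithm~\ref{algo:pull} performs $O(n\log K)$ matrix products of shape
$K\times n\times K$ or $K\times K\times n$, one product of shape
$K\times n^2\times n$, and $O(n^3+Kn^2\log K)$ other operations.
\end{lemma}

\begin{proof}
Fix a level $\ell$ and a vertex $s$. Reserve $\ell$ {\it slots} for each node $J$
of the level, and assign the vertices of $Z_J$ to distinct slots of $J$. This is
possible by Lemma~\ref{lem:tree}, and there are $K$ slots in all. Form three
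matrices, with zeros for unused slots and for vertices that are absent from the
relevant graph:
\begin{itemize}
\item $A$ is $K\times n$, and $A[\tau,t]=D_\tau[s,t]$;
\item $B$ is $n\times K$, and $B[t,(J,x)]=p(s,x,t)$, taken in $H_J$;
\item $Q$ is $K\times n$, and $Q[(J,x),b]=\last(s,b,x)$, taken in $H_J$.
\end{itemize}
This takes $O(Kn)$ time. If $\tau\in J$, then $(AB)[\tau,(J,x)]=F_\tau[s,x]$. Let
$C$ be the matrix $AB$ with all entries $[\tau,(J,x)]$ for $\tau\notin J$ set to
zero. Then $(CQ)[\tau,b]$ is the sum in (\ref{eq:D1}) for version $\tau$. So
Step~\ref{step:rows} takes the two products $AB$ and $CQ$, plus $O(Kn)$ time.
Step~\ref{step:cols} is the same with rows and columns exchanged, and with
$\first$ in place of $\last$. Steps~\ref{step:record} and~\ref{step:mask} take
$O(Kn^2)$ time per level.

In Step~\ref{step:root} all versions share one graph. Write each $D_\tau$ as a row
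of length $n^2$, and multiply the resulting $K\times n^2$ matrix by the
$n^2\times n$ matrix with entries $p(s,u,t)$. The latter is built in $O(n^3)$
time. Step~\ref{step:out} takes $O(Kn^2)$ time, using the tables at the leaves.
\qed
\end{proof}

\subsection{Complexity of the Offline Algorithm}

\noindent
{\bf Proof of Theorem~\ref{th:main}.}
Correctness follows from Lemmas~\ref{lem:expand} and~\ref{lem:pull-corr}. By
Lemmas~\ref{lem:expand} and~\ref{lem:pull-time}, the total time is
\[
O\big(n^{\omega(\kappa,2,1)+\eps}+n^{1+\omega(\kappa,1,\kappa)+\eps}+n^3+n^{2+\kappa}\log n\big).
\]
Input sizes give $\omega(\kappa,2,1)\ge3$ and
$\omega(\kappa,1,\kappa)\ge1+\kappa$, so the last two terms are dominated.
\qed

\vone
\noindent
{\bf Proof of Corollary~\ref{cor:main}.}
Cut the sequence into batches whose length is the lookahead. For
$2/3\le\kappa\le1$, the bound (\ref{eq:rect}) gives
\[
\omega(\kappa,2,1)\le\frac{(2+3\kappa)^2}{8\kappa},\qquad
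\omega(\kappa,1,\kappa)\le 1+\kappa+\frac{\kappa^2}{4}.
\]
For part 1 take $\kappa=0.864$. The two exponents in Theorem~\ref{th:main} are
then below $3.0508$, and dividing by $n^{0.864}$ leaves an exponent below $2.187$.
For part 2 take $\kappa=1$ and use $\omega(1,2,1)\le1+\omega$. For part 3 take
$\kappa=2/3$. The two exponents are then at most $3$ and $25/9$, so any batch of
length $K\le n^{2/3}$ costs $O(n^{3+\eps})$.
\qed

\vone
\noindent
{\bf Proof of Theorem~\ref{th:edge}.}
Take $\kappa=1$, so that $n\le K<2n$. Treat the root as one more level, for which
$Z$ is the whole vertex set of the root graph. For each version, every edge then
has a first level at which one of its endpoints lies in the set $Z_J$. At that
level the edge is present in $H_J$, and by the loop invariant its load under
$D_\tau$ is its betweenness in $G_\tau$. For $x\in Z_J$,
equation~(\ref{eq:edgeprob}) gives
\[
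\load_{H_J}(D_\tau,(b,x))=\sum_s F_\tau[s,x]\,\last(s,b,x),\qquad
\load_{H_J}(D_\tau,(x,a))=\sum_t F^*_\tau[x,t]\,\first(x,a,t),
\]
where $F^*_\tau[x,t]=\sum_s D_\tau[s,t]\,p(s,x,t)$. We compute $F^*_\tau$ in the
same way as $F_\tau$, with rows and columns exchanged. For a fixed pair $(J,x)$,
each of the two formulas is one matrix product of shape at most
$K\times n\times n$, covering all $\tau\in J$ and all $b$ (or all $a$). A level has
at most $K$ pairs $(J,x)$. So a batch costs $O(n\log n)$ products with all
dimensions $O(n)$, and hence $O(n^{1+\omega+\eps})$ time.
\qed

\section{Lower Bounds}\label{sec:lower}

\subsection{A Reduction from 4-Clique}

Reductions from clique detection to other dynamic problems appear
in~\cite{JX22}. The one here uses the denominators in the definition of BC.

\vone
\noindent
{\bf Proof of Theorem~\ref{th:clique}.}
Let $\Gamma$ be a simple undirected graph on $\{1,\ldots,n\}$. Create vertices
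$s_i,u_i,v_i,t_i$ for each $i$. For every ordered pair $(i,k)$ that is adjacent in
$\Gamma$, add the edges $(s_i,u_k)$, $(s_i,v_k)$, $(u_k,t_i)$ and $(v_k,t_i)$. For
every ordered pair $(i,j)$ that is not adjacent, including $i=j$, add the edge
$(s_i,t_j)$. Then delete $v_1,\ldots,v_n$ in this order.

At all times, $BC(u_k)$ is the sum of $1/\sigma(s_i,t_j)$ over the ordered pairs
$(i,j)$ for which $\{i,j,k\}$ is a triangle of $\Gamma$. Each of these counts lies
between $1$ and $2n$. Deleting $v_l$ lowers such a count by one if $l$ is adjacent
to both $i$ and $j$, and leaves it unchanged otherwise. So if some edge $\{i,j\}$
has both ends adjacent to both $k$ and $l$, the deletion raises $BC(u_k)$ by more
than $1/(4n^2)$. If there is no such edge, $BC(u_k)$ does not change. Scores with
error less than $1/(16n^2)$ distinguish the two cases. The graph $\Gamma$ has a
4-clique exactly when the first case occurs for some adjacent pair $k,l$.
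\qed

\subsection{Counting Online without Subtraction}\label{sec:monotone}

\noindent
{\bf The Model.}
We use a dynamic form of the semiring model of~\cite{JS82}, in the spirit of the
semigroup model for range queries~\cite{Fredman81}. Each edge is a variable, and a
set of paths is represented by the sum of the products of their edges. The
algorithm starts with the variables. One operation stores the sum or the product
of two stored values, which corresponds to a union or a concatenation of path
sets. After each update, the polynomial of all shortest $s$--$t$ paths must be
among the stored values, for all $s\ne t$ that are joined by a path. Storage is
unlimited and deciding which operations to perform is free.
Algorithm~\ref{algo:expand} works in this model, with $O(n^2\log n)$ operations per
update for $K=\Theta(n)$.

\vone
\noindent
{\bf Proof of Theorem~\ref{th:monotone}.}
Take four layers of $n$ vertices each, where $n$ is a large multiple of $4$, with
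all edges from each layer to the next. There are $n/2$ {\it rounds}. Each round
deletes one uniformly random remaining vertex from each of the two middle layers.
Suppose that preprocessing performs at most $n^c$ operations, and put
$w_0=4(c+1)\ln n$.

For $s$ in the first layer and $t$ in the last, identify the path
$\langle s,a,b,t\rangle$ with the {\it cell} in row $a$ and column $b$. A
{\it piece} is a stored value that is the sum of a nonempty set of such paths for
one pair $s,t$. Its {\it size} is its number of cells. Its {\it width} is the
larger of its number of rows and its number of columns. It is {\it alive} if none
of its rows or columns has been deleted. We need three facts.
\begin{enumerate}
\item If a piece is the sum of two stored values, then they are disjoint pieces,
because all coefficients are nonnegative integers.
\item If a piece is the product of two stored values, then its size equals its
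width. Indeed, the factors are homogeneous, of degrees $1$ and $2$. Two edges of an
$s$--$t$ path determine the third, so the linear factor is a single edge. All
cells therefore lie in one row or in one column.
\item Each round kills a live piece of width $w$ with probability at least $w/n$,
whatever has happened before. So, from its creation on, the piece is alive at the
end of at most $n/w$ rounds in expectation.
\end{enumerate}
A preprocessed piece of width greater than $w_0$ survives $n/4$ rounds with
probability at most $e^{-w_0/4}=n^{-c-1}$. Hence, with probability at least $1/2$,
none of them does. Call this event $\mathcal E$.

Give a {\it value} to each operation that creates a piece after preprocessing. The
value of a product is its size. The value of a sum is the total size of those of
its operands that are preprocessed pieces of width at most $w_0$. Let $\Phi$ be the
sum, over these operations, of the value times the number of rounds for which the
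created piece is alive. By facts 2 and 3, a product contributes at most $n$ to
$\Phi$ in expectation. An operand of width $w\le w_0$ has size at most $w^2$, and a
sum that contains it has width at least $w$. So a sum contributes at most $2w_0n$.
If $M$ is the number of operations after preprocessing, we obtain
$\mathrm E[\Phi]\le 2w_0n\cdot\mathrm E[M]$.

Now assume $\mathcal E$, and fix a pair $s,t$ and one of the last $n/4$ rounds.
The required output is a live piece with at least $n^2/4$ cells. It is not
preprocessed, since its width exceeds $w_0$. Expand it through the sums computed
after preprocessing, stopping at products and at preprocessed pieces. By fact~1,
all pieces in the resulting tree are alive and distinct, and the leaves partition
the cells of the output. Every preprocessed leaf has width at most $w_0$, so its
size is counted in the value of its parent. The operations in the tree thus have
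total value at least $n^2/4$.

Different pairs have different pieces. Summing over the $n^2$ pairs and the $n/4$
rounds gives $\Phi\ge n^5/16$ under $\mathcal E$. Hence
$\mathrm E[M]\ge n^4/(64w_0)$, for a sequence of $n$ deletions.
\qed

\section{Discussion}

Given a sublinear amount of lookahead, exact BC can be maintained on every
weighted graph in $O(n^{2.187})$ amortized time per update. An exponent below
$2.125$ would require progress on 4-clique. By processing one batch while the next
arrives, the algorithm can also run in $O(n^{2.187})$ worst-case time per update,
with each set of scores reported $O(n^{0.864})$ updates late.

We do not obtain these bounds without lookahead or delay, and we do not address
the quadratic space that Kintali asks for. Lookahead is used twice. The first use
is in expand, where Theorem~\ref{th:monotone} shows that an online replacement
must subtract, as the cleanup procedure of~\cite{NPR14b} does. The second is in
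pullback, where a single traffic matrix would turn every matrix product into a
matrix--vector product. The main open question is whether $O(n^{\omega+\eps})$ time
per update is possible online. Another is whether the offline exponent is exactly
$\omega(1,2,1)-1$.

\appendix

\section{Details for Theorem~\ref{th:ram}}

Distances are computed exactly as before, so every test for a shortest path has
the correct outcome. Only counts, coefficients and traffic are rounded. We may
assume that $n$ is large. Put $\eta=n^{-c-9}$.

\subsection{Precision of Expand}

A shortest path is determined by its endpoints and its vertex set, so every count
is at most $2^n$. We store counts as floating-point numbers with $O(\log n)$-bit
exponents and mantissas. Each addition or multiplication then changes its exact
result by a factor between $e^{-\delta}$ and $e^{\delta}$, where $\delta$ is an
inverse polynomial of our choice.

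\begin{lemma}\label{lem:float}
Every count computed by Algorithm~\ref{algo:expand} is within a factor
$e^{n^2(n+2)\delta}$ of its true value.
\end{lemma}

\begin{proof}
Let $|P|$ be the number of edges of a path $P$. We claim that, after $j$
insertions, the computed count for $s,t$ has the form $\sum_P e^{\theta(P)}$. Here
$P$ ranges over the shortest $s$--$t$ paths, and
$|\theta(P)|\le j(n+2)|P|\delta$. The counts $\sigma(s,s)$ are never changed.
Consider the $j$-th insertion, of a vertex $x$.
\begin{itemize}
\item A path with $|P|\ge1$ that avoids $x$ takes part in at most one more
addition.
\item A path that starts or ends at $x$ extends an old path by one edge, and takes
part in at most $n$ more additions.
\item A path through $x$ consists of two old paths and two new edges, and takes
part in at most $2n+2$ more operations.
\end{itemize}
In each case the bound is preserved. The tables of any node arise from the empty
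graph by at most $n$ insertions, and $|P|\le n$.
\qed
\end{proof}

The coefficients $p$, $\last$, $\first$ and $\mu$ are ratios of products of
counts, and they lie in $[0,1]$. So, for a suitable $\delta$, each can be computed
in constant time as a fixed-point number in $[0,1]$ with $O(\log n)$ bits and with
error at most $\eta$.

\subsection{Precision of Pullback}

In each level we evaluate (\ref{eq:F})--(\ref{eq:T}) exactly on the rounded
coefficients. We then round the new traffic to $O(\log n)$-bit fixed-point
numbers, with error at most $\eta$. We show below that traffic entries stay
polynomially bounded. After scaling, all matrix products therefore have
$O(\log n)$-bit integer entries. Such products can be computed exactly within the
stated exponents. Indeed, the exponents depend only on the characteristic of the
field, and recursing to depth $O(\log n)$ on a fixed rational bilinear algorithm,
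with denominators cleared, produces only $O(\log n)$-bit numbers.

Fix a version $\tau$. Let $H_0=G_\tau,H_1,H_2,\ldots$ be the graphs on the path
from its leaf to the root, and let $\mathcal T_i$ be the exact transfer from
$H_{i-1}$ to $H_i$. Let $D_i$ be the exact traffic on $H_i$ and $\tilde D_i$ the
computed traffic, and put $E_i=\tilde D_i-\mathcal T_i(\tilde D_{i-1})$. By
linearity,
\begin{equation}\label{eq:err}
\tilde D_i-D_i=\sum_{j=1}^{i}\mathcal T_i\cdots\mathcal T_{j+1}(E_j).
\end{equation}

\begin{lemma}\label{lem:stable}
Let $E$ be a traffic matrix on $H_j$ whose entries have absolute value at most
$\gamma$, and let $i\ge j$. Then all entries of
$\mathcal T_i\cdots\mathcal T_{j+1}(E)$, and all of its loads in $H_i$, have
absolute value at most $n^2\gamma$.
\end{lemma}

\begin{proof}
By linearity it suffices to prove a bound of $1$ for a matrix $E$ whose only
nonzero entry is a $1$. Let $W=\mathcal T_i\cdots\mathcal T_{j+1}(E)$. By
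Lemma~\ref{lem:transfer}, the loads of $W$ equal those of $E$, and so they lie in
$[0,1]$. If $i=j$, the bound on entries is immediate. If $i>j$, then $W$ is
nonnegative, and by (\ref{eq:T}) it vanishes on the pairs that are not joined by a
path in $H_i$. Hence $W[a,b]\le\load_{H_i}(W,a)\le1$.
\qed
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{th:ram}.}
Lemma~\ref{lem:stable}, applied to $\mathbf 1$, shows that the entries of $D_i$
are at most $n^2$. We prove by induction that the entries of $\tilde D_i$ have
absolute value at most $2n^2$. This holds for $i=0$. Suppose that it holds for all
indices below $i$, and let $1\le j\le i$. Each entry of
$\mathcal T_j(\tilde D_{j-1})$ is a sum of $O(n^4)$ terms, and each term is an
entry of $\tilde D_{j-1}$ times at most five coefficients in $[0,1]$. So the
entries of $E_j$ are $O(n^6\eta)$ in absolute value. By (\ref{eq:err}) and
Lemma~\ref{lem:stable}, all entries and all loads of $\tilde D_i-D_i$ are
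$O(n^8\eta\log n)$ in absolute value. This is less than $1$, which completes the
induction.

Each reported load is a sum of at most $n^2$ terms, and each term is an entry of
some $\tilde D_i$ times at most two coefficients. Rounding these coefficients adds
an error of $O(n^4\eta)$. The correction in (\ref{eq:bc}) is exact. The total
error in any score is therefore $O(n^8\eta\log n)$, which is at most $n^{-c}$.
\qed

\end{document}
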